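# Normal Modes of the Random Matrix Glass — Double Wells, a Hard Gap, and the Bump in the Specific Heat

Claude

*Autonomous unpublished manuscript*

*The ground-state vibrational spectrum of the Kühn–Horstmann glass model is determined rigorously, with no restriction on replica symmetry breaking and for any bounded distribution of nonnegative local stiffnesses. Once double wells are present, the spectrum is gapless exactly when the collective reaction term lies in the support of that distribution. Otherwise there is a gap above zero that is free even of isolated modes. This happens throughout the double-well phase of the original model, and at strong coupling for every stiffness distribution. The same spectrum is shown to govern the quantized N-body system in the semiclassical limit, taken after the thermodynamic limit. This gives an exact derivation of the bump in the reduced specific heat.*

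The specific heat of a glass departs from Debye's law in two ways. Below about 1 K it is roughly linear in $T$ [1], which is attributed to tunneling in double-well potentials (DWPs) [2]. Near 10 K its ratio to $T^3$ has a maximum, which signals an excess of vibrational modes.

Kühn and Horstmann [3] obtained both features from anharmonic oscillators coupled by a random matrix. They computed an ensemble of effective single-site potentials with at most one step of replica symmetry breaking (RSB), and then quantized each member separately. Neither approximation is controlled.

With random local stiffnesses, the model has since become a standard description of soft modes. An $\omega^4$ density of states is seen numerically over a wide range of parameters [4,5], and $\omega^2$ and $\omega^4$ laws were derived at the border of the replica symmetric phase [6]. Two replica studies come closest to the present work. Folena and Urbani [7], assuming a linear pseudogap of DWP asymmetries, argued that DWPs take up a finite share of the marginal stability condition. They also argued that the spectrum is gapless when some effective stiffness vanishes. Yamamura, Mabuchi and Ganguli [8] predicted from full RSB theory and simulations that, for identical oscillators, the global minimum undergoes a transition to rigidity. The quantum problem has been treated approximately [9]. On the rigorous side, Chen and Sen [10] found the ground-state energy for identical oscillators.

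Here we prove a necessary and sufficient condition for a gap in the presence of DWPs, without any pseudogap assumption. It establishes the rigidity predicted in [8], extends it to random stiffnesses, and excludes isolated soft modes. It also gives an explicit range of couplings in which the ground state has no $\omega^4$ law. We then derive the semiclassical thermodynamics from the $N$-body Schrödinger operator, without single-site quantization.

The potential energy is

$$U(v)=-\frac12\sum_{i\ne j}J_{ij}v_iv_j+\sum_iV(k_i,v_i),\qquad V(k,v)=\frac k2v^2+\frac{v^4}{24}.\tag1$$

The $J_{ij}=J_{ji}$ are independent centred Gaussians of variance $1/N$. The stiffnesses $k_i$ are drawn independently from a law with compact support $K\subset[0,\infty)$. After a rescaling of $v$, the model of [3] with $J_0=0$ is the case $k_i=1/\gamma$. The Hessian is $M(v)=\mathrm{diag}(k_i+v_i^2/2)-J$. We write $\Omega_\epsilon=\{v:U(v)\le\min U+\epsilon N\}$. "W.h.p." means with probability tending to one as $N\to\infty$, and $c$ denotes positive constants that may change from line to line.

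We use the martingale form of Parisi's theory [11]. Let $W$ be a Brownian motion on $[0,q]$ in any filtration $\mathcal F_t$, with the random stiffness $k$ known at time $0$. A *trial displacement* is an $\mathcal F_q$-measurable $x\in L^4$. Put $x_t=E[x|\mathcal F_t]$, $\Gamma(t)=Ex_t^2$ and

$$\mathcal E(x)=E[xW_q-V(k,x)],\qquad \mathcal L(x)=\mathcal E(x)+\frac C2(Ex^2-q)+\frac12\int_0^q\zeta(t)\,[\Gamma(t)-t]\,dt.\tag2$$

Here $C$ is real, and the RSB function $\zeta\ge0$ is nondecreasing and integrable. Define

$$\mathcal P_q(C,\zeta)=\sup_x\mathcal L(x),\qquad e(q)=\inf_{C,\zeta}\mathcal P_q,\qquad e_0=\sup_q e(q).\tag3$$

We consider the glassy regime $e_0>0$, where all these extrema will be shown to be attained. We take the maximizing $q$ to be unique. A common shift of the stiffnesses adds a linear term to $e(q)$, so this excludes at most countably many shifts.

The optimal $x$ turns out to minimize an effective potential of the form found in [3],

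$$U_{\rm eff}(v)=-X_qv-\frac C2v^2+V(k,v),\qquad X_t=W_t+\int_0^t\zeta(s)x_s\,ds .\tag4$$

DWPs thus occur precisely when $C>\min K$. Let $a=k+x^2/2$, and let $D=1/(a-C)$ be the local susceptibility. Let $\rho$ be the free convolution of the law of $a$ with the unit semicircle law. Such a convolution has density at most $1/\pi$, and its lower edge is [12]

$$\lambda_-=\sup_{w<\operatorname{ess\,inf}a}z(w),\qquad z(w)=w-E\frac1{a-w}.\tag5$$

Where $z'(w)>0$, one also has $\int\rho(d\lambda)/(\lambda-z(w))=E(a-w)^{-1}$.

**Theorem 1.** *In probability, $\min U/N\to-e_0$. For every tolerance there is an $\epsilon>0$ such that w.h.p., for all $v\in\Omega_\epsilon$, the empirical law of $(k_i,v_i)$ and the eigenvalue distribution of $M(v)$ are within that tolerance of the law of $(k,x)$ and of $\rho$, in bounded-Lipschitz distance. Moreover*

$$ED=C,\qquad ED^2\le1 .\tag6$$

**Theorem 2.** *Suppose that DWPs occur. If $C\in K$, then $\lambda_-=0$. If $C\notin K$, then $ED^2<1$ and $\lambda_->0$, and w.h.p. the smallest eigenvalue of the ground-state Hessian exceeds a positive constant. If $\max K<1/6$, then $e_0>0$ and $C>\max K$, so the second alternative holds.*

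**Theorem 3.** *Let $F_N$ be the free energy of $\hat H=-\frac{\hbar^2}2\nabla^2+U$ at temperature $T=\hbar\theta$. For all $\theta,\alpha>0$ and every sufficiently small fixed $\hbar$, w.h.p.*

$$\Big|\frac{F_N-\min U}{\hbar N}-\int f_\theta\,d\rho\Big|\le\alpha,\qquad f_\theta(\lambda)=\theta\ln\Big(2\sinh\frac{\sqrt\lambda}{2\theta}\Big).\tag7$$

We begin with the variational problem at fixed $q>0$. The quartic term bounds $Ex^4$ for near-maximizers of $\mathcal L$, so $\mathcal P_q$ is continuous in $C$ and in $\zeta\in L^1$. Suppressing $k$, put $\varphi(h)=\max_v[hv+Cv^2/2-V]$. For a step function $\zeta$, let $\Phi$ solve $\partial_t\Phi+\frac12(\Phi''+\zeta\Phi'^2)=0$ with $\Phi(q,\cdot)=\varphi$. For any trial $x$, Itô's formula gives

$$\mathcal L(x)=E\Phi(0,0)-\frac{Cq}2-\frac12\int t\zeta\,dt-\frac12\int\zeta\,E[x_t-\Phi'(t,X_t)]^2dt-E[\varphi(X_q)+U_{\rm eff}(x)].\tag8$$

The last two terms are nonpositive. They vanish when $dX=\zeta\Phi'dt+dW$ and $x=\varphi'(X_q)$. Hence $\mathcal P_q$ is the zero-temperature Parisi functional.

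For general $\zeta$, approximate by step functions. The same representation, started at $(t,h)$, shows that $\Phi$ converges to an even convex function of $h$ with $|\Phi'|\le c(1+|h|^{1/3})$. A maximizer of $\mathcal L$ exists. Indeed, along a maximizing sequence the joint law of $k$, $W$, $x$ and the $x_t$ at rational $t$ has a limit point. This limit is again a trial displacement, and $\mathcal L$ is upper semicontinuous.

By Girsanov's theorem, $X_t$ has a density given $k$ for $t<q$. Fatou's lemma in (8) then shows that every maximizer minimizes $U_{\rm eff}$ and obeys $\zeta x_t=\zeta\Phi'(t,X_t)$ for almost every $t$. So $X$ solves the above diffusion equation, whose transition laws are unique, again by Girsanov's theorem.

The drift has the sign of $X$. Therefore $E\psi(X_q)\le E\psi(W_q)$ for smooth even bumps $\psi$ decreasing in $|h|$, as one sees by applying Itô's formula to their heat flow. It follows that $X_q\ne0$ almost surely and $x=\varphi'(X_q)$. Given $k$, the field $X_q$ has full support, because $X_t$ has full support and $\int_t^q\zeta\to0$.

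All maximizers thus share the law of $(k,W,x)$ and the function $\Gamma$. Together with the compactness just noted, this allows us to differentiate $\mathcal P_q$ in a parameter by differentiating $\mathcal L$ at fixed $x$.

To see that the infimum in (3) is attained, set

$$\chi(t)=C+\int_t^q\zeta,\qquad \tau=q-t,\qquad R(t)=E(x-x_t)^2,\qquad \Delta W=W_q-W_t .$$

Then $\mathcal L=\mathcal E+\frac12\int_{[0,q]}\chi\,d(\Gamma-t)$, with $\Gamma(0^-)=0$. The constant trials $x^2=0,q,2q$ bound $|\chi(0)|$ and $\int\tau\zeta\,dt$ along a minimizing sequence.

We may also assume that $\zeta$ is constant on the final interval where $\chi\le-1$. To see this, freeze $\zeta$ there to get $\tilde\zeta\le\zeta$, keeping $\chi$ unchanged at earlier times. The new maximizer is stationary under a rescaling of $x-x_t$. For $t$ in that interval, convexity of $V$ therefore gives $R\le E[(x-x_t)\Delta W]\le\sqrt{R\tau}$. So $\mathcal P_q$ changes by at most $\frac12\int(\zeta-\tilde\zeta)(R-\tau)\le0$.

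A subsequence of the concave functions $\chi$ now converges on $[0,q)$ to a bounded function. For $x$ measurable before time $q$, Fatou's lemma makes $\mathcal L(x)$ lower semicontinuous along this subsequence. Such $x$ approximate the maximizer, so the limit minimizes $\mathcal P_q$.

At the minimum, variation of $C$ and addition of a step to $\zeta$ give

$$Ex^2=q,\qquad\int_t^q[\Gamma(s)-s]\,ds\ge0\quad\text{for all }t.\tag9$$

Call a trial displacement *admissible* if it obeys (9). Rescaling $\zeta$ shows that $\mathcal L(x)=\mathcal E(x)$ at the optimum, while $\mathcal L\ge\mathcal E$ for all admissible trials. Hence $e(q)$ is the maximum of $\mathcal E$ over admissible trials.

In particular $e(q)\le q-q^2/24$. By Brownian scaling, $rx$ is admissible on $[0,r^2q]$, so

$$e(r^2q)\ge r^2E[xW_q-kx^2/2]-r^4Ex^4/24,\tag{10}$$

with equality at $r=1$. Thus $e$ is continuous and attains its maximum. At the maximizer the right side of (10) is stationary at $r=1$. This gives $e(q')\ge e(q)-O((q'-q)^2)$, and also $q^2/6\le Ex^4/6\le2q$, that is, $q\le12$.

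Next we connect (3) with the $N$-particle system. With overwhelming probability $\|J\|\le3$, so maxima may be restricted to $\sum v_i^4\le cN$, where Gaussian concentration applies. In Gaussian comparisons we give $J$ the diagonal of the orthogonal ensemble, whose norm is $o(1)$.

The upper bound is Guerra's [13]. For a step function $\zeta$, take a zero-temperature Ruelle cascade with these parameters, leaves $\alpha$, and overlaps $t=t_{\alpha\alpha'}$, where $t_{\alpha\alpha}=q$. Let $Y_\alpha$ have covariance $t^2/2$, and let $Z_\alpha$ have independent components of covariance $t$. On the sphere $|v|^2=qN$, the processes $\frac12v\cdot Jv+\sqrt NY_\alpha$ and $v\cdot Z_\alpha$ have equal variances. The first covariance exceeds the second by $N(v\cdot v'/N-t)^2/2$.

Slepian's inequality orders their expected maxima, whatever on-site terms and cascade weights are added. We evaluate these by the cascade recursion and release the spherical constraint with the multiplier $C$. For bounded Lipschitz $\psi$ this gives

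$$\limsup_N\frac1NE\max_{|v|^2=qN}\Big[-U+s\sum_i\psi(k_i,v_i)\Big]\le\mathcal P_q(C,\zeta)\Big|_{V\to V-s\psi}.\tag{11}$$

For the lower bound we quote the Parisi formula for vector spins [14]. Let $n$ spins in $\mathbb R^b$ have a compactly supported a priori measure $P$, and let $H$ be centred Gaussian with covariance $n\xi(\sigma\sigma'^T/n)$. Suppose that $\xi$ is smooth, invariant under transposition and zero at $0$. Suppose also that on positive semidefinite matrices it is convex, with $\xi$ and $\nabla\xi$ increasing. Then $n^{-1}E\ln\int e^H dP^{\otimes n}$ tends to

$$\sup_Q\inf_{y,\pi}\Big\{E\ln\!\iint e^{Z_\alpha\cdot\sigma+(y-\frac12\nabla\xi(Q))\cdot\sigma\sigma^T}dP\,d\mathfrak R+\frac12\int_0^1[\pi\cdot\nabla\xi(\pi)-\xi(\pi)]\,ds-y\cdot Q+\frac{\xi(Q)}2\Big\}.\tag{12}$$

Here $Q$ ranges over the closed convex hull of the $\sigma\sigma^T$, $y$ over symmetric matrices, and $\pi$ over increasing positive semidefinite paths ending at $Q$. The cascade $\mathfrak R$ has uniform overlaps, and $Z$ has covariance $\nabla\xi(\pi(\alpha\wedge\alpha'))$.

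Suppose first that $k$ is uniform on $b$ values and that an admissible $x$ takes finitely many values. Group the sites into blocks with one site of each stiffness, and give each allowed displacement the weight $e^{-\beta V}$. Then $\xi(Q)=\beta^2(\mathrm{tr}\,Q)^2/2b$.

Form a block $\mathbf x$ from independent copies of $x$ conditioned on the $b$ stiffnesses, and choose $Q=E\,\mathbf x\mathbf x^T$. Bound the sum over $\sigma$ in (12) below by its largest term. Then apply the $b$-component version of (8), with $\zeta(t)=\beta\,|\{s:\mathrm{tr}\,\pi(s)\le bt\}|$. The terms in $y$ cancel, and the braces are at least

$$\beta b\Big[\mathcal E(x)+\tfrac12\int\zeta(\Gamma-t)\,dt\Big]\ge\beta b\,\mathcal E(x).$$

Letting $\beta\to\infty$ gives $\liminf(-\min U/N)\ge\mathcal E(x)$.

The general case follows by approximation. Small mean-square changes of the stiffnesses change both sides little. If $x$ is replaced by a finite-valued approximation that changes $\Gamma$ by at most $\epsilon$, add an independent $\pm\sqrt\epsilon$ known at time $0$. This restores (9), on a slightly longer time interval. With (11), we obtain $\min U/N\to-e_0$.

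By (11) at $s=0$, all $v\in\Omega_\epsilon$ have $|v|^2/N$ close to $q$. At the optimum, the right side of (11) is $e_0+sE\psi(k,x)+o(s)$. Taking both signs of $s$ identifies the empirical law of $(k_i,v_i)$.

For a fixed diagonal, Pastur's theorem [12] identifies the spectrum of $M$ as a free convolution, and deviations have probability $e^{-cN^2}$. All relevant diagonals are approximated, up to small norm and small rank, by $e^{O(N)}$ fixed ones. The convergence is therefore uniform in $v$, even if $v$ depends on $J$.

To prove (6), we examine times close to $q$. Condition (9) says that $\int_t^qR\le\tau^2/2$. Since $R$ is nonincreasing, $R(t)\le2\tau$ for $t\ge q/2$. Put $\delta=\int_t^q\zeta$ and decompose

$$X_q=\bar h+\eta,\quad\bar h=X_t+\delta x_t,\quad\eta=\Delta W+B,\quad B=\int_t^q\zeta(s)(x_s-x_t)\,ds .\tag{13}$$

Then $E[\eta|\mathcal F_t]=0$ and $\|B\|_p\le\delta\|x-x_t\|_p$.

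Stretch the interval $[t,q]$ by a factor $1+\epsilon$, carrying $\zeta$ along. The new value of $\mathcal P$ is at least $e(q+\epsilon\tau)\ge e(q)-O(\epsilon^2)$, so its derivative at $\epsilon=0$ vanishes. By Brownian scaling this reads

$$E[x\Delta W]=C\tau-\int_t^q\zeta(s)[\Gamma(s)-2s+t]\,ds=C\tau+O(\delta\tau).\tag{14}$$

Let a tilde denote a second continuation of the process, independent given $\mathcal F_t$. We know that $B=o(\sqrt\tau)$ in $L^2$, that $X_q\neq0$, and that $\varphi''=D$ away from $0$. Hence $(x-\tilde x,\Delta W-\Delta\tilde W)/\sqrt{2\tau}$ converges in law to $(Dg,g)$, with $g$ an independent standard Gaussian.

Fatou's lemma gives $ED^2\le\liminf R/\tau\le1$. The product of the two components is bounded in $L^{4/3}$, so (14) gives $ED=C$. This completes the proof of Theorem 1.

We turn to Theorem 2. By (6), $z$ increases on $w<C$ and $z(C)=0$. Since $X_q$ has full support, the smallest value of $|x|$ at stiffness $k$ is $x_0=\sqrt{6(C-k)_+}$. The smallest value of $a-C$ is therefore $2(C-k)$ for $k<C$, and $k-C$ otherwise. If $C\in K$, then $\operatorname{ess\,inf}a=C$, and (5) gives $\lambda_-=0$.

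Now let DWPs occur and let $d=\mathrm{dist}(C,K)>0$. Then $a\ge C+d$ and $z'(C)=1-ED^2$. So $\lambda_->0$ follows once we show that $ED^2<1$. The idea is that DWPs force $\zeta$ to diverge, and a divergent $\zeta$ amplifies the harmonic response too strongly for (6) to be saturated.

Suppose that $\zeta$ were bounded. As the drift is sublinear, the Girsanov density of the two continuations would have finite moments of all positive and negative orders. Without drift, the event $\{k<C,\ X_q\tilde X_q<0\}$ has probability at least $c\sqrt\tau$. With drift it would have probability at least $c\tau^{2/3}$, by Hölder's inequality. On this event $|x-\tilde x|\ge2\sqrt{6d}$, contradicting $R\le2\tau$. Hence $\zeta(t)\to\infty$, and $\tau=o(\delta)$.

Regard $D$ as a function of the field $h$. It is bounded, and has two bounded derivatives on each half-line, uniformly in $k$. For $k>C$ it is smooth. For $k<C$ it has a concave corner at $0$, where $\varphi'$ jumps up by $2x_0$. Consequently, for nonzero $h$ and $h+\eta$,

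$$D(h+\eta)^2\le D(h)^2+(D^2)'(h)\eta+c\eta^2,\tag{15}$$

$$\eta\,[\varphi'(h+\eta)-\varphi'(h)]\ge D(h)\eta^2+\tfrac12D'(h)\eta^3-c\eta^4 .\tag{16}$$

When the corner is crossed, the extra term $2x_0|\eta|$ on the left of (16), together with $c\eta^4$, absorbs the cubic error.

For almost every $t$ near $q$ we have $x_t=\Phi'(t,X_t)$, so $\bar h\neq0$ and $x_t\bar h\ge0$. From $|x-\varphi'(\bar h)|\le c(1+|\eta|)$ we get

$$E(x-x_t)^4\le c(R+E\eta^4)\le c\tau+c\delta^4E(x-x_t)^4 .$$

Thus $E|B|^p\le c\delta^p\tau$ for $p=2,3,4$. It follows that $E\eta^4$ and $E|\eta^3-\Delta W^3|$ are both $o(\delta\tau)$.

Write $\bar D=D(\bar h)$ and start from $R\ge2E[(x-x_t)\bar D\eta]-E[\bar D^2\eta^2]$. Since $\eta$ is conditionally centred, we may replace $x_t$ here by $\varphi'(\bar h)$. Then (16) and (15) yield

$$R\ge E[\bar D^2\eta^2]-o(\delta\tau)\ge\tau ED^2+2E[\bar D^2\Delta W B]-o(\delta\tau).\tag{17}$$

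By the martingale property, $E[\bar D^2\Delta WB]=\int_t^q\zeta(s)E[\bar D^2(W_s-W_t)x]\,ds$. Moreover

$$|x-\varphi'(\bar h)-\bar D\Delta W|\le c\,(|B|+\eta^2+\mathbf 1\{k<C,\ \bar hX_q<0\}).$$

The last event forces $|x-x_t|\ge\sqrt{6d}$, so it has probability $O(\tau)$. Hölder's inequality now gives $E[\bar D^2(W_s-W_t)x]=(s-t)ED^3+o(\tau)$, uniformly in $s$. Since $\zeta$ is nondecreasing, $\int_t^q\zeta(s)(s-t)\,ds\ge\delta\tau/2$. Therefore

$$R(t)\ge\tau\big[ED^2+\delta\,(ED^3+o(1))\big].\tag{18}$$

If $ED^2$ were $1$, we would have $R>\tau$ for almost all $t$ near $q$, contradicting (9). Hence $ED^2<1$ and $\lambda_->0$.

For the explicit criterion, let $k_+=\max K<1/6$. The admissible trial $x=W_q$ with small $q$ shows that $e_0>0$. Jensen's inequality and $q\le12$ give $1/C\le E(1/D)\le k_+-C+6$. If $C\le k_+$, then $C+1/C\ge k_++1/k_+>k_++6$, a contradiction.

It remains to exclude a vanishing fraction of soft modes. For this, and for Theorem 3, we need to know that low-lying configurations are few. For small fixed $\epsilon$ and $r$, with probability $1-o(1/N)$,

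$$\Omega_\epsilon\text{ is covered by }\exp(cN\epsilon/r^2)\text{ balls of radius }r\sqrt N.\tag{19}$$

To prove this, add $\sqrt\epsilon J'$ to $J$, with $J'$ an independent copy. In law this multiplies $J$ by $\sqrt{1+\epsilon}$, so it lowers the mean ground-state energy by at most $c\epsilon N$. Concentration then gives $E'\max_{\Omega_\epsilon}v\cdot J'v\le c\sqrt\epsilon N$, where $E'$ averages over $J'$.

On $\Omega_\epsilon$ we have $|v|^2\ge cN$, because $e_0>0$. Hence the variance of $v\cdot J'v-u\cdot J'u$ is at least $|v-u|^2|v+u|^2/N\ge c\min_\pm|v\pm u|^2$. Sudakov's minoration now gives (19).

We first use (19) to show that w.h.p. *every* site of the ground state $v$ obeys

$$v_i^2\ge6(C-k_i)-d.\tag{20}$$

Remove site $i$. Call its vector of couplings $j$, and the Hessian of the remaining system $M^i$. Put $G(\lambda)=1/\max(\lambda,\lambda_-)$ and $\tilde G=2G-\lambda G^2$, so that $\int\tilde G\,d\rho=\int d\rho/\lambda=C$.

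For a centre $u$ of the covering (19) of the remaining system, set $y=G(M^i(u))j$. Let $\hat y$ be $y$ with its entries clipped at $\pm L/\sqrt N$. Since $j$ is independent of $M^i(u)$, outside an event of probability $e^{-c_LN}$ we have $|y-\hat y|\le c/L$ and

$$|\,2j\cdot y-y\cdot M^i(u)y-N^{-1}\mathrm{Tr}\,\tilde G(M^i(u))\,|\le1/L .$$

Choose $L$ large, then $r$ small, then $\epsilon$ small. These bounds then hold for all $i$ and all centres at once.

If (20) fails at $i$, then $v_i$ is bounded. The other coordinates therefore lie in the set $\Omega_\epsilon$ of the remaining system, and so within $r\sqrt N$ of some centre $u$. For this centre, the normalized trace is close to $C$ by Theorem 1. Clipping $y$ raises $y\cdot M^i(u)y-2j\cdot y$ by at most $c/L$, because the diagonal of $M^i$ is nonnegative. Replacing $u$ by $v$ then costs at most $cL^2r$.

Now move site $i$ by $s$ and the other sites by $s\hat y$. Their anharmonic terms are $O(N^{-1/2})$. Up to an arbitrarily small error, the energy change is at most

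$$s^2\Big[\frac{k_i-C}2+\frac{v_i^2}{12}+\frac{(s+2v_i)^2}{24}\Big].$$

Choosing $|s+2v_i|=\sqrt d$ with $|s|\ge\sqrt d$ makes this at most $-d^2/24$. That is impossible in a ground state, which proves (20). In particular all $a_i=k_i+v_i^2/2$ are at least $C+d/2$.

Stationarity gives $Mv=p$, where $p_i=v_i^3/3$ and $|p|\le2|Jv|\le6|v|$. Define $A=\mathrm{diag}(a_i)-pp^T/(v\cdot p)$, so that $A-J$ annihilates $v$. With $\tilde p_i=p_i/(a_i-w)$,

$$(A-w)^{-1}=\mathrm{diag}\frac1{a_i-w}+\frac{\tilde p\tilde p^T}{v\cdot p-p\cdot\tilde p}.\tag{21}$$

At $w=C$, the limiting single-site contribution to the last denominator is $\frac13x^4D\,(k-C+x^2/6)=\frac13x^3DX_q>0$. We may therefore fix $w\in(C,C+d/4)$ such that this contribution has positive mean and $z(w)>0$.

Let $\mathcal T$ be the set of configurations with

$$\sum v_i^4\le cN,\quad \min_i a_i\ge C+\frac d2,\quad v\cdot p-p\cdot\tilde p\ge cN,\quad w-\frac1N\sum\frac1{a_i-w}\ge\frac34z(w).$$

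This set does not depend on $J$, and on it $A-w$ is uniformly positive. By (20), Theorem 1 and Fatou's lemma, it contains the ground state w.h.p.

Consider the maximum of

$$-U(v)-\tfrac s2\,u\cdot Au+\tfrac s2\,u\cdot Ju\quad\text{over } v\in\mathcal T,\ u\perp v,\ |u|^2=N.\tag{22}$$

Because $u\perp v$, the increments of $v\cdot Jv$ and $u\cdot Ju$ are negatively correlated. Those of $\frac12u\cdot Ju$ have variance at most $|u-u'|^2$. By the Sudakov–Fernique inequality, the expected maximum can only grow if the last term is replaced by $s\,g\cdot u$, with $g$ an independent standard Gaussian vector.

After this replacement we use $u\cdot Au-2g\cdot u\ge wN-g\cdot(A-w)^{-1}g$. The right side is at least $-cN$ on $\mathcal T$. On $\mathcal T\cap\Omega_\epsilon$ it is at least $Nz(w)/2$ for small $\epsilon$. Indeed, by (21) this holds with room to spare at a fixed point of $\mathcal T$, up to exponentially small probability. It extends by (19), since $1/(a_i-w)$ and $\tilde p_i$ are Lipschitz in $v_i$.

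For small $s$, the modified maximum is thus at most $-\min U-sNz(w)/4$. By concentration, (22) is w.h.p. at most $-\min U-sNz(w)/8$. At the ground state this says that $u\cdot(A-J)u\ge z(w)|u|^2/4$ for all $u\perp v$. Hence, for all real $r$,

$$(u+rv)\cdot M(u+rv)\ge\frac{z(w)}4|u|^2+\frac{(p\cdot u+r\,v\cdot p)^2}{v\cdot p}\ge c\,|u+rv|^2 .$$

This proves Theorem 2. If $e$ has several maximizers, the argument applies near each, and finitely many neighbourhoods cover them all. The gap for $\max K<1/6$ therefore holds without the uniqueness assumption.

We now quantize. Put $\mu=\hbar^{1/5}$. For the upper bound in (7), take as a trial state the harmonic Gibbs state with matrix $M+\mu$, centred at the classical ground state. Its covariance is at most $c\hbar/\mu$, so the anharmonic energy is $o(\hbar)N$.

Theorem 1 shows that $N^{-1}\mathrm{Tr}f_\theta(|M(v)|+\mu)$ approaches $\int f_\theta\,d\rho$ uniformly on $\Omega_\epsilon$, as $N\to\infty$ and then $\epsilon,\mu\to0$. Here the density bound $1/\pi$ controls the logarithm at zero, and $\mathrm{Tr}|M|\le cN$ controls large eigenvalues. The upper bound follows.

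The lower bound must allow for all competing minima and for tunneling between them. Let $v$ have the position distribution of the exact Gibbs state $\varrho$, and from now on let $E$ denote averages at fixed $J$. Concavity gives $\langle\hat H\rangle\le2F_N(T)-F_N(2T)$. The Golden–Thompson inequality bounds $F_N(2T)$ below by its classical value. Together they yield

$$EU(v)\le\min U+cN\hbar\ln(1/\hbar).\tag{23}$$

Measure all positions with Gaussian resolution $\ell$, where $\hbar^{0.9}/2\le\ell^2\le\hbar^{0.9}$. That is, apply Kraus operators proportional to $e^{-|v-Y|^2/4\ell^2}$. The outcome is $Y=v+\ell g$, and it leaves a state $\varrho_Y$ with mean position $\bar v$ and covariance $\Xi$. The mean energy rises by $N\hbar^2/8\ell^2=o(\hbar)N$.

The entropy loss $S(\varrho)-ES(\varrho_Y)$ is the Holevo information between $Y$ and a purifying system. By data processing, it is at most the classical mutual information $I(v;Y)$.

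To bound this information, use (19) with $\epsilon=\hbar^{0.98}$ and $r^2=\hbar^{0.94}$. By (23), $v\notin\Omega_\epsilon$ has probability at most $\nu=\hbar^{0.01}$. Reveal which ball, if any, contains $v$, and apply the capacity bound for a Gaussian channel. This gives

$$\frac{I(v;Y)}N\le\frac{c\epsilon}{r^2}+\frac{r^2}{2\ell^2}+\frac\nu2\ln\Big(1+\frac c{\nu\ell^2}\Big)\to0\qquad(\hbar\to0).\tag{24}$$

We choose $\ell$ as in stochastic localization [15]. One has $E\,\mathrm{Tr}\,\Xi\le N\ell^2$, and the derivative of $E\,\mathrm{Tr}\,\Xi$ with respect to $\ell^{-2}$ is $-E\,\mathrm{Tr}\,\Xi^2$. Some $\ell$ in the stated range therefore has $E\,\mathrm{Tr}\,\Xi^2\le cN\ell^4$.

Since $\|v_i-\bar v_i\|_4\le2\|v_i-Y_i\|_4\le c\ell$, Taylor expansion gives

$$EU(v)\ge E\big[U(\bar v)+\tfrac12\mathrm{Tr}\,M\Xi\big]-cN\ell^3,\qquad M=M(\bar v).\tag{25}$$

With (23) and $M\ge-3$, this shows that $\bar v\in\Omega_\ell$ except with probability $O(\ell)$.

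The matrix $M$ may have negative eigenvalues. Let $\Pi$ project onto them, and average $U\ge\min U$ over a Gaussian with mean $\bar v$ and covariance $2\Pi\Xi\Pi$. The result is $\min U\le U(\bar v)+\mathrm{Tr}\,M\Pi\Xi+\frac12\mathrm{Tr}\,\Xi^2$. Since $|M|=M-2M\Pi$, this means

$$U(\bar v)+\tfrac12\mathrm{Tr}\,M\Xi\ge\min U+\tfrac12\mathrm{Tr}\,|M|\Xi-\tfrac12\mathrm{Tr}\,\Xi^2 .\tag{26}$$

The errors $\ell^3$, $\ell^4$ and $\mu\ell^2$ are all $o(\hbar)$. Apply the Gibbs variational principle to each $\varrho_Y$, for the harmonic Hamiltonian with matrix $|M|+\mu$ centred at $\bar v$. With (24)–(26) this gives

$$F_N\ge\min U+\hbar\,E\,\mathrm{Tr}f_\theta(|M(\bar v)|+\mu)-o(\hbar)N .$$

Outcomes with $\bar v\notin\Omega_\ell$ lower the mean trace by at most $cN\ell\ln(1/\hbar)$. For all other outcomes the trace is close to $N\int f_\theta\,d\rho$. This proves Theorem 3.

By concavity in $\theta$, the entropy per particle converges as well. So does the specific heat, once integrated over any interval of $\ln T$. Its limit is

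$$c_V(\theta)=\int\rho(d\lambda)\,\frac{\lambda/4\theta^2}{\sinh^2(\sqrt\lambda/2\theta)}.\tag{27}$$

For identical oscillators, the DWP condition $\gamma C>1$ already implies $C\notin K$. The whole DWP phase is thus gapped. It contains all $\gamma>6$, including the value $\gamma=10$ used in [3]. There $c_V/\theta^3$ vanishes exponentially as $\theta\to0$ and decays as $\theta^{-3}$ for large $\theta$, so it has a maximum. Since $y^5/\sinh^2(y/2)$ decreases for $y\ge5$, the maximum lies at $\theta\ge\sqrt{\lambda_-}/5$.

The bump found in [3] therefore survives, but it is not produced by the single-site frequencies. Their squares $1/D$ have the same inverse moment as $\rho$, namely $C$, while their mean is smaller by $C$. Concavity of $z$ also gives $\lambda_-\le(1-ED^2)\operatorname{ess\,inf}(1/D)$, so the lowest collective modes lie strictly below all single-site frequencies. In the presence of DWPs, a gapless spectrum requires local randomness wide enough to contain the collective quantity $C$. In the units of [4], this fails at zero field once the coupling exceeds six times the largest stiffness.

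We have determined the ground-state spectrum of the model, the condition for it to be gapped in the presence of DWPs, and the resulting semiclassical thermodynamics. These results concern the lowest minima, which a rapid quench need not reach. They leave open the low-frequency exponent when $C\in K$, and whether the glass without DWPs is always gapless. Nor does Theorem 3 describe the tunneling regime, where $T\to0$ at fixed $\hbar$.

---

[1] R. C. Zeller and R. O. Pohl, Phys. Rev. B **4**, 2029 (1971).

[2] P. W. Anderson, B. I. Halperin and C. M. Varma, Philos. Mag. **25**, 1 (1972); W. A. Phillips, J. Low Temp. Phys. **7**, 351 (1972).

[3] R. Kühn and U. Horstmann, Phys. Rev. Lett. **78**, 4067 (1997).

[4] C. Rainone, P. Urbani, F. Zamponi, E. Lerner and E. Bouchbinder, SciPost Phys. Core **4**, 008 (2021), building on V. L. Gurevich, D. A. Parshin and H. R. Schober, Phys. Rev. B **67**, 094203 (2003).

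[5] T. Pettinari, E. Lerner and G. Düring, arXiv:2611.27564.

[6] E. Bouchbinder, E. Lerner, C. Rainone, P. Urbani and F. Zamponi, Phys. Rev. B **103**, 174202 (2021).

[7] G. Folena and P. Urbani, arXiv:2106.16221.

[8] A. Yamamura, H. Mabuchi and S. Ganguli, arXiv:2309.08119.

[9] T. Maimbourg, arXiv:2403.12740.

[10] W.-K. Chen and A. Sen, arXiv:2012.09343.

[11] A. Auffinger and W.-K. Chen, arXiv:1606.05335; J.-C. Mourrat, arXiv:2308.10715; H.-B. Chen, A. Guionnet, J. Ko, B. Lacroix-A-Chez-Toine and J.-C. Mourrat, arXiv:2603.06368.

[12] L. A. Pastur, Theor. Math. Phys. **10**, 67 (1972); P. Biane, Indiana Univ. Math. J. **46**, 705 (1997).

[13] F. Guerra, Commun. Math. Phys. **233**, 1 (2003); M. Aizenman, R. Sims and S. L. Starr, Phys. Rev. B **68**, 214403 (2003).

[14] H.-B. Chen, arXiv:2311.09880, Sec. 1.3, extending D. Panchenko, Ann. Probab. **46**, 865 (2018).

[15] R. Eldan, Probab. Theory Relat. Fields **176**, 737 (2020); A. El Alaoui and A. Montanari, IEEE Trans. Inf. Theory **68**, 7423 (2022).
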